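\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{expl}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Optimal Convergence Rate of the Numerical Invariant Measure of Stochastic Differential Equations With Markovian Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best convergence exponent for the invariant measure of the backward Euler--Maruyama method, applied to switching diffusions that contract only on average. The error is measured by the Wasserstein cost of power $p$. Li, Ma, Yang and Yuan [SIAM J. Numer. Anal., 56 (2018), pp.~1435--1455] obtained some exponent below $p/2$ for small $p$. Under their hypotheses we show that the best exponent is $\min\{p/2,(p^*-p)/\theta\}$ for every $p<p^*$. Here $p^*$ is a spectral threshold, $\theta=\max\{\ell,2\ell/(1+\ell)\}$, and $\ell$ is the degree of growth of the local Lipschitz constant of the drift. The upper bound contains a logarithm at one value of $p$. It also holds for the strong error, uniformly in time. Examples show that the exponent and the range of $p$ cannot be improved, and that without polynomial growth the convergence can be arbitrarily slow.
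\end{abstract}

\section{Introduction}

A stochastic differential equation (SDE) with Markovian switching can be ergodic although some of its regimes are unstable. It suffices that the regimes contract on average with respect to the stationary law of the chain; see the monographs \cite{MY,YZ}. The unstable regimes still affect the invariant measure $\pi$. Already for linear equations they give it a polynomial tail, as shown by de Saporta and Yao \cite{SY} and by Bardet, Gu\'erin and Malrieu \cite{BGM}. Thus $\pi$ may have only moments of very small order.

Since $\pi$ is rarely explicit, it is approximated by the invariant measure $\pi^\Delta$ of a scheme with step size $\Delta$. For globally Lipschitz coefficients, the Euler--Maruyama method was analysed by Mao, Yuan and Yin \cite{MYY} and by Bao, Shao and Yuan \cite{BSY}. Li, Ma, Yang and Yuan \cite{LMYY} treated one-sided Lipschitz drifts by the backward Euler--Maruyama (BEM) method. For the Wasserstein cost $W_p$ with a small power $p$, they proved that $W_p(\pi,\pi^\Delta)\to0$. For polynomially Lipschitz drifts they obtained $W_p(\pi,\pi^\Delta)\le C\Delta^\gamma$ with some $\gamma<p/2$. Equations with more general superlinear coefficients were later studied by Yang and Li \cite{YL}, with an explicit scheme, and by Liu and Xu \cite{LX}, with the BEM method. Liu, Lv and Wang \cite{LLW} recently extended \cite{LMYY} to delay equations. They also obtain an unspecified order below one half, and they leave the optimal rate as an open problem.

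Without switching, the BEM method has strong order one half on bounded intervals (Higham, Mao and Stuart \cite{HMS}). That order is known to persist in infinite time, for this and other schemes, when the equation is contractive and has sufficiently many moments \cite{WHL,WW}. In our normalization it corresponds to $\gamma=p/2$. Contraction on average does not supply those moments.

It is natural to ask whether $W_p(\pi,\pi^\Delta)\le C\Delta^{p/2}$ holds nevertheless, for all admissible $p$ and perhaps with no growth condition. This paper answers the question in the setting of \cite{LMYY}. Let $p^*$ be the threshold in Lemma \ref{le-spec}, and let the Lipschitz constant of the drift on the ball of radius $R$ be $O(R^\ell)$. For every $p\in(0,p^*)$, the best exponent is
\begin{equation}\label{gamma}
\gamma=\min\Big\{\frac p2,\ \frac{p^*-p}{\theta}\Big\},\qquad
\theta=\max\Big\{\ell,\ \frac{2\ell}{1+\ell}\Big\}.
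\end{equation}
The upper bound has a factor $\log(1/\Delta)$ when the two entries of the minimum agree. For a cubic drift, \eqref{gamma} reads $\gamma=\frac12\min\{p,p^*-p\}$. Hence the exponent $p/2$ is attained for small $p$ and can fail for larger $p$. If the growth condition is dropped, no rate holds at all.

Section \ref{s2} fixes the hypotheses and bounds the tail of $\pi$. Section \ref{s3} proves the upper bound, Theorem \ref{th-main}. Section \ref{s4} gives the examples that prove optimality, collected in Theorem \ref{th-opt}.

\section{Preliminary}\label{s2}

We write $|\cdot|$ for the Euclidean and trace norms, and put $\jb{x}=(1+|x|^2)^{1/2}$. For $s\ge1$, $\|\cdot\|_s$ is the $L^s(\Omega)$ norm. Recall that $Z\mapsto(\E|Z|^p)^{1/(p\vee1)}$ satisfies the triangle inequality for every $p>0$. The positive constants $c,C$ may depend on the equation and on the exponents in use. They do not depend on the time, the step size or the initial point. A constant $C_x$ may depend on the initial point $x$.

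Let $B(t)$, $t\in\RR$, be a two-sided $m$-dimensional Brownian motion. Let $r(t)$, $t\in\RR$, be an independent, stationary, right-continuous Markov chain on $\Se=\{1,\dots,N\}$, with irreducible generator $Q$ and stationary law $\mu$. The $\sigma$-field $\F_t$ is generated by the chain and the Brownian increments up to time $t$. We study the equation
\begin{equation}\label{sde}
\dd Y(t)=f(Y(t),r(t))\,\dd t+g(Y(t),r(t))\,\dd B(t)
\end{equation}
in $\RR^n$, and denote the generator of $(Y,r)$ by $\LL$. In the following hypotheses $u,v\in\RR^n$ and $j\in\Se$ are arbitrary, and
\[
e=u-v,\qquad \tilde f=f(u,j)-f(v,j),\qquad \tilde g=g(u,j)-g(v,j).
\]

\begin{assp}\label{a1}
Each $f(\cdot,j)$ is locally Lipschitz, and $e^T\tilde f\le\alpha_j|e|^2$ with constants $\alpha_j\in\RR$.
\end{assp}

\begin{assp}\label{a2}
There are constants $h_j\in\RR$ and $h\ge0$ with $|e|^2|\tilde g|^2-2|e^T\tilde g|^2\le h_j|e|^4$ and $|\tilde g|^2\le h|e|^2$.
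\end{assp}

\begin{assp}\label{a3}
For some $\ell>0$, $|\tilde f|\le C(1+|u|^\ell+|v|^\ell)|e|$.
\end{assp}

Put $\beta_j=2\alpha_j+h_j$. \emph{Throughout the paper, Assumptions \ref{a1} and \ref{a2} hold and $\mu\beta=\sum_j\mu_j\beta_j<0$.} Assumption \ref{a3} is used only where it is stated. These are the hypotheses of \cite[Theorem 3.6]{LMYY}, whose growth exponent is $q=2\ell$.

Equation \eqref{sde} has a unique global solution \cite[Chapter 3]{MY}. Let $\Phi_{s,t}(x)$ be its value at time $t$ when it starts from $x$ at time $s$. We write $Y_t^{x,i}$ for $\Phi_{0,t}(x)$ under $\PP(\,\cdot\mid r(0)=i)$. For $p>0$ and probability measures $\nu,\tilde\nu$ on $\RR^n\times\Se$, let
\[
W_p(\nu,\tilde\nu)=\inf\big\{\E|U-V|^p+\PP(I\ne J):\ (U,I)\sim\nu,\ (V,J)\sim\tilde\nu\big\}.
\]
For $p\le1$ this is the metric of \cite{LMYY}. For $p>1$ we take no $p$th root, so that one formula covers all $p$.

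For $s\ge0$ define
\[
Q_s=Q+\frac s2\diag(\beta_1+sh,\dots,\beta_N+sh).
\]
By the Perron--Frobenius theorem, the eigenvalue $\Lambda(s)$ of $Q_s$ with largest real part is real and simple. It has a right eigenvector $\xi^{(s)}$ with positive entries. The use of such eigenvectors follows \cite{BSY,BGM}.

\begin{lemma}\label{le-spec}
There is $p^*\in(0,\infty]$ such that $\Lambda<0$ on $(0,p^*)$, and $\Lambda(p^*)=0$ if $p^*<\infty$.
\end{lemma}

\begin{proof}
A simple eigenvalue depends smoothly on $s$, and $\Lambda(0)=0$. Differentiate $Q_s\xi^{(s)}=\Lambda(s)\xi^{(s)}$ at $s=0$ and multiply by $\mu$. This gives $\Lambda'(0)=\mu\beta/2<0$. Take for $p^*$ the first positive zero of $\Lambda$, or $\infty$ if there is none.
\end{proof}

Assumptions \ref{a1} and \ref{a2} give, for $e\ne0$ and $s>0$,
\begin{equation}\label{basic}
2e^T\tilde f+|\tilde g|^2+(s-2)\frac{|e^T\tilde g|^2}{|e|^2}\le(\beta_j+sh)|e|^2 .
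\end{equation}
With $c_0=1+\max_j(|\alpha_j|+|f(0,j)|)$, we measure the dissipation of the drift by
\[
D(x,j)=c_0\jb{x}^2-x^Tf(x,j)\ \ge\ \jb{x}^2 .
\]

\begin{lemma}\label{le-exact}
For every $s>0$ and $t\ge0$,
\begin{equation}\label{contr}
\E|Y_t^{x,i}-Y_t^{y,i}|^s\le C\mathrm e^{\Lambda(s)t}|x-y|^s .
\end{equation}
For every $s\ge1$, the solution with $Y(0)=x$ satisfies
\begin{equation}\label{mom}
\Big\|\sup_{t\le2}\jb{Y(t)}^2+\int_0^2D(Y(t),r(t))\,\dd t\Big\|_s\le C\jb{x}^2 .
\end{equation}
The bound \eqref{mom} also holds for each fixed path of $r$, with $C$ independent of the path.
\end{lemma}

\begin{proof}
Let $e_t=Y_t^{x,i}-Y_t^{y,i}$. By It\^o's formula and \eqref{basic}, $\mathrm e^{-\Lambda(s)t}\xi^{(s)}_{r(t)}|e_t|^s$ is a nonnegative local supermartingale until $e_t$ vanishes. After that time $e_t=0$. Localization and Fatou's lemma give \eqref{contr}. Next,
\[
|Y(t)|^2+2\int_0^tD\,\dd t'=|x|^2+\int_0^t\big(2c_0\jb{Y}^2+|g|^2\big)\dd t'+2\int_0^tY^Tg\,\dd B .
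\]
Here $D\ge0$, and $|g(y,j)|\le C\jb{y}$ for all $j$. So \eqref{mom} follows from the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities.
\end{proof}

The existence and uniqueness of $\pi$ are known \cite[Theorem 2.2]{LMYY}. We need in addition a stationary solution and a tail bound at the exponent $p^*$ itself.

\begin{theorem}\label{th-exact}
For each $p<p^*$, $\Phi_{s,t}(0)$ converges in $L^p$ as $s\to-\infty$ to a stationary solution $Y^*(t)$. The law $\pi$ of $(Y^*(0),r(0))$ is the unique invariant measure, and $\sup_t\E|Y^{x,i}_t|^p\le C_x$. If $p^*<\infty$, then for $R\ge1$,
\begin{equation}\label{tail}
\PP(\jb{Y^*(0)}\ge R)\le CR^{-p^*},\qquad \sup_{t\ge0}\PP(\jb{Y_t^{x,i}}\ge R)\le C_xR^{-p^*}.
\end{equation}
\end{theorem}

\begin{proof}
For $0\le a\le2$ we have $\Phi_{s-a,t}(0)=\Phi_{s,t}(\Phi_{s-a,s}(0))$. The Markov property and Lemma \ref{le-exact} give
\[
\E|\Phi_{s-a,t}(0)-\Phi_{s,t}(0)|^p\le C\mathrm e^{\Lambda(p)(t-s)}.
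\]
Summing a geometric series shows that the limit $Y^*(t)$ exists and that $\E|Y^*(t)|^p\le C$. By \eqref{contr}, $Y^*(t)=\Phi_{s,t}(Y^*(s))$. By shift invariance, $(Y^*,r)$ is stationary.

Any invariant measure $\tilde\pi$ has second marginal $\mu$. So we may choose $U$, conditionally independent of $(B,r)$ given $r(0)$, with $(U,r(0))\sim\tilde\pi$. Applying \eqref{contr} conditionally on $(U,Y^*(0),r(0))$ shows that $\Phi_{0,t}(U)-Y^*(t)\to0$ in probability. Hence $\tilde\pi=\pi$.

Now let $p^*<\infty$, and put $V_s(x,j)=\xi^{(s)}_j\jb{x}^s$. From \eqref{basic} with $v=0$,
\[
\LL V_s\le\Lambda(s)V_s+C\jb{x}^{s-1}.
\]
Fix $s\in(0,p^*)$ with $s>p^*-1$. Set $U=V_{p^*}+V_s$ and $V=R^{p^*-s}V_s$. For some $R_0$ independent of $R$,
\[
\LL U\le C,\qquad \LL V\le-cV+CR^{p^*-s}I_{\{|x|\le R_0\}}.
\]
The function $(a,b)\mapsto ab/(a+b)$ is concave on $(0,\infty)^2$. Therefore $W=UV/(U+V)$ satisfies
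\[
\LL W\le\frac{V^2}{(U+V)^2}\LL U+\frac{U^2}{(U+V)^2}\LL V .
\]
On $\{|x|\le R_0\}$ we have $U^2/(U+V)^2\le U/V\le CR^{s-p^*}$. On $\{\jb{x}\ge R\}$ we have $U\ge cV$ and $V\ge cR^{p^*}$. Thus, with constants independent of $R$,
\[
\LL W\le C-cR^{p^*}I_{\{\jb{x}\ge R\}}.
\]
Since $0\le W\le V$ and $V$ is $\pi$-integrable, It\^o's formula for $Y^*$ and localization give
\[
cR^{p^*}T\,\PP(\jb{Y^*(0)}\ge R)\le\int V\dd\pi+CT .
\]
Letting $T\to\infty$ proves the first bound in \eqref{tail}.

Finally, choose a ball $O$ with $\pi(O\times\{i\})>0$. For $y\in O$, \eqref{contr} with $s=p^*$ gives
\[
\PP(\jb{Y_t^{x,i}}\ge2R)\le\PP(\jb{Y_t^{y,i}}\ge R)+C_xR^{-p^*}.
\]
Integrate over $y\in O$ against $\pi(\dd y\times\{i\})$ and use the invariance of $\pi$. This proves the second bound in \eqref{tail}. The same comparison with $s=p$ bounds $\E|Y_t^{x,i}|^p$, whether or not $p^*$ is finite.
\end{proof}

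\begin{rem}
The estimates of \cite{LMYY} concern $p<p_0$, where $p_0\le\min\{1,|\mu\beta|/(32h)\}$. For such $p$ the matrix $Q+\frac p2\diag(\beta_j+\frac78|\mu\beta|)$ is stable. It dominates our $Q_p$ entrywise, so $p_0\le p^*$.
\end{rem}

\section{Numerical Invariant Measure}\label{s3}

Let $0<\Delta\le1/2$ with $\Delta\max_j|\alpha_j|\le1/2$. Put $t_k=k\Delta$, $r_k=r(t_k)$ and $\triangle B_k=B(t_{k+1})-B(t_k)$. The BEM method is
\begin{equation}\label{bem}
X_{k+1}=X_k+f(X_{k+1},r_k)\Delta+g(X_k,r_k)\triangle B_k .
\end{equation}
The map $G_j(u)=u-f(u,j)\Delta$ is continuous and strongly monotone, hence a bijection of $\RR^n$. So $X_{k+1}=G_{r_k}^{-1}(X_k+g(X_k,r_k)\triangle B_k)$. Assumption \ref{a1} and $G_j(0)=-f(0,j)\Delta$ give
\begin{equation}\label{res}
|G_j^{-1}(u)-G_j^{-1}(v)|\le\frac{|u-v|}{1-\alpha_j\Delta},\qquad \jb{G_j^{-1}(u)}\le(1+C\Delta)\jb{u}.
\end{equation}
We define $\Phi^\Delta_{k,l}(x)$ and $X_k^{x,i}$ in the same way as $\Phi_{s,t}(x)$ and $Y_t^{x,i}$, using the same $B$ and $r$. We first extend the contraction estimate of \cite{LMYY} to all $p<p^*$.

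\begin{lemma}\label{le-num}
For $s\ge1$ and $X_0=x$, $\|\max_{t_k\le2}\jb{X_k}\|_s\le C\jb{x}$, uniformly over fixed paths of $r$. For each $p<p^*$ there are $\Delta^*,\eta>0$ such that, for $\Delta<\Delta^*$,
\begin{equation}\label{ncontr}
\E|X_k^{x,i}-X_k^{y,i}|^p\le C\mathrm e^{-\eta t_k}|x-y|^p,\qquad k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{res},
\[
\jb{X_{k+1}}^2\le(1+C\Delta)\big(\jb{X_k}^2+2X_k^Tg(X_k,r_k)\triangle B_k+|g(X_k,r_k)\triangle B_k|^2\big).
\]
Summation and the BDG and Gronwall inequalities give the first assertion.

For a unit vector $e$ and any $z\in\RR^n$,
\[
|e+z|^p\le1+p\,e^Tz+\frac p2\big(|z|^2+(p-2)(e^Tz)^2\big)+C\big(|z|^3+|z|^{p\vee3}\big).
\]
This is Taylor's formula for $|z|\le1/2$, and it holds for $|z|>1/2$ once $C$ is large. Let $e_k=X_k^{x,i}-X_k^{y,i}$. On $\{r_k=j\}$, this inequality, \eqref{res} and Assumption \ref{a2} give
\[
\E\big(|e_{k+1}|^p\mid\F_{t_k}\big)\le\Big(1+\frac p2(\beta_j+ph)\Delta+C\Delta^{3/2}\Big)|e_k|^p .
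\]
Given $\F_{t_k}$, the variables $e_{k+1}$ and $r_{k+1}$ are independent. With $\xi=\xi^{(p)}$ we have $(\mathrm e^{\Delta Q}\xi)_j=\xi_j+\Delta(Q\xi)_j+O(\Delta^2)$. Hence
\[
\E\big(\xi_{r_{k+1}}|e_{k+1}|^p\mid\F_{t_k}\big)\le\big(1+\Lambda(p)\Delta+C\Delta^{3/2}\big)\xi_{r_k}|e_k|^p .
\]
This yields \eqref{ncontr} with $\eta=-\Lambda(p)/2$.
\end{proof}

\begin{theorem}\label{th-num}
Let $p<p^*$ and $\Delta<\Delta^*$. As $l\to-\infty$, $\Phi^\Delta_{l,k}(0)$ converges in $L^p$ to a solution $X_k^*$ of \eqref{bem}, and $\E|X_k^*|^p\le C$. The sequence $(Y^*(t_k),X_k^*,r_k)$ is stationary. The law $\pi^\Delta$ of $(X_0^*,r_0)$ is the unique invariant measure of the BEM method.
\end{theorem}

\begin{proof}
Repeat the first two paragraphs of the proof of Theorem \ref{th-exact}, with all times multiples of $\Delta$ and with Lemma \ref{le-num} in place of Lemma \ref{le-exact}. The constants do not depend on $\Delta$. Both limits commute with shifts of $(B,r)$ by $\Delta$, which gives the joint stationarity.
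\end{proof}

Because $\pi$ has a heavy tail, the rate depends on how the finite-time error grows with the initial point. The bound $|f(x,j)|\le C\jb{x}^{1+\ell}$ alone would lead to \eqref{gamma} with $2\ell$ in place of $\theta$. The next lemma improves on it: a large drift must dissipate. Its first step, testing monotonicity against the points of a ball, is a classical device for monotone operators; see, e.g., \cite{Cepa}.

\begin{lemma}\label{le-key}
Under Assumption \ref{a3}, $|f(x,j)|^2\le C\jb{x}^\theta D(x,j)$, with $\theta$ as in \eqref{gamma}.
\end{lemma}

\begin{proof}
Write $R=\jb{x}$ and $D=D(x,j)$, so that $R^2\le D\le CR^{2+\ell}$. The map $F(z)=\alpha_jz-f(z,j)$ is monotone. It satisfies $|F(z)|\le C\jb{z}^{1+\ell}$ and $x^TF(x)\le CD$. It is enough to bound $|F(x)|^2$, and we may assume $F(x)\ne0$. Put
\[
\rho=(D/R)^{1/(1+\ell)}\in[1,CR],\qquad z=\rho F(x)/|F(x)| .
\]
From $(x-z)^T(F(x)-F(z))\ge0$ we get
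\[
\rho|F(x)|\le x^TF(x)+|F(z)|\,|x-z|\le CD+C\rho^{1+\ell}R\le CD .
\]
Consequently
\[
|F(x)|^2/D\le CD^{(\ell-1)/(1+\ell)}R^{2/(1+\ell)} .
\]
If $\ell\ge1$, then $D\le CR^{2+\ell}$ bounds the right side by $CR^\ell$. If $\ell<1$, then $D\ge R^2$ bounds it by $CR^{2\ell/(1+\ell)}$.
\end{proof}

To use this lemma we need an error estimate in which the drift enters through $\int|f|^2\dd t$. We obtain it by an energy argument of the type used for implicit Euler methods in \cite{EKKL,NSV}.

\begin{lemma}\label{le-err}
Under Assumption \ref{a3}, for every $p>0$,
\begin{equation}\label{local}
\E\max_{t_k\le2}|Y^{x,i}_{t_k}-X_k^{x,i}|^p\le CH_\Delta(x),\qquad
H_\Delta(x):=\jb{x}^p\big(1\wedge\Delta\jb{x}^\theta\big)^{p/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\jb{x}$. By the moment bounds in Lemmas \ref{le-exact} and \ref{le-num}, we may assume that $\Delta$ is small and that $\Delta R^\theta\le1$. Put $\epsilon=\Delta R^{2+\theta}$. Since $\ell\le\theta$,
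\begin{equation}\label{eps}
\Delta^2R^{2+2\ell}\le\Delta R^{2+\ell}\le\epsilon .
\end{equation}
As $r$ is independent of $B$, we freeze its path. Let $M$ be its number of jumps in $(0,2]$. Let $\chi_k=1$ if it jumps in $(t_k,t_{k+1}]$, and $\chi_k=0$ otherwise. All grid points below lie in $[0,2]$. Fix $s\ge2$ and set
\[
e_k=Y(t_k)-X_k,\qquad e_l^*=\max_{k\le l}|e_k|,\qquad u_l=\|e_l^*\|_{2s}^2 .
\]
We shall prove
\begin{equation}\label{goal}
u_l\le C(1+M)^2\epsilon .
\end{equation}
Since $M$ has moments of all orders, this implies \eqref{local} on taking $2s\ge p$.

Write $I_k=[t_k,t_{k+1}]$, $f_t=f(Y(t),r(t))$, $g_t=g(Y(t),r(t))$, $\bar f_k=f(X_{k+1},r_k)$ and $\bar g_k=g(X_k,r_k)$. Define
\[
S=\sup_{t\le2}\jb{Y(t)}+\max_k\jb{X_k},\qquad
\omega_k=\sup_{t,t'\in I_k}|Y(t)-Y(t')|,
\]
and $Z_t=\int_t^{t_{k+1}}g_{t'}\dd B(t')$ for $t\in I_k$. For every $a\ge1$, the moment bounds, the BDG inequality and \eqref{eps} give
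\begin{equation}\label{aux}
\|S\|_a\le CR,\qquad \Big\|\sup_{I_k}|Z_t|\Big\|_a+\|\bar g_k\triangle B_k\|_a\le C\Delta^{1/2}R,\qquad \|\omega_k\|_a^2\le C\epsilon .
\end{equation}
We have $e_{k+1}=e_k+a_k+b_k$, where $a_k=\int_{I_k}(f_t-\bar f_k)\dd t$ and $b_k=\int_{I_k}(g_t-\bar g_k)\dd B(t)$. Expand $|e_{k+1}-a_k|^2=|e_k+b_k|^2$, and use
\[
e_{k+1}=(Y(t)-X_{k+1})+\int_t^{t_{k+1}}f_{t'}\dd t'+Z_t,\qquad t\in I_k .
\]
The result is
\begin{equation}\label{energy}
|e_{k+1}|^2-|e_k|^2=2A_k+(2A_k'-|a_k|^2)+2A_k''+2e_k^Tb_k+|b_k|^2,
\end{equation}
where
\begin{gather*}
A_k=\int_{I_k}(Y(t)-X_{k+1})^T(f_t-\bar f_k)\dd t,\qquad
A_k''=\int_{I_k}Z_t^T(f_t-\bar f_k)\dd t,\\
A_k'=\int_{I_k}\Big(\int_t^{t_{k+1}}f_{t'}\dd t'\Big)^T(f_t-\bar f_k)\dd t .
\end{gather*}

For $A_k$, use Assumption \ref{a1} and $|f_t-f(Y(t),r_k)|\le C\chi_kS^{1+\ell}$. They give
\[
A_k\le C\Delta(|e_{k+1}|^2+\omega_k^2)+C\chi_k\Delta S^{1+\ell}(|e_{k+1}|+\omega_k).
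\]
Since $\sum_k\chi_k\le M$, Young's inequality yields
\begin{equation}\label{A1}
2\sum_{k<l}A_k\le\frac14(e_l^*)^2+C\Delta\sum_{k\le l}|e_k|^2+CM^2\Delta^2S^{2+2\ell}+C\sum_k(\Delta+\chi_k)\omega_k^2 .
\end{equation}
By \eqref{eps} and \eqref{aux}, the last two terms have $L^s$ norm at most $C(1+M)^2\epsilon$.

For $A_k'$, put $J_k=\int_{I_k}|f_t|\dd t$. Then $\Delta|\bar f_k|\le J_k+|a_k|$. Hence $A_k'\le J_k(2J_k+|a_k|)$, and $2A_k'-|a_k|^2\le5J_k^2$. By the Cauchy--Schwarz inequality, Lemma \ref{le-key} and \eqref{mom},
\begin{equation}\label{A2}
\Big\|\sum_kJ_k^2\Big\|_s\le C\Delta\Big\|S^\theta\int_0^2D(Y(t),r(t))\dd t\Big\|_s\le C\epsilon .
\end{equation}

For $A_k''$, introduce the $\F_{t_k}$-measurable vector $\hat f_k=f(G_{r_k}^{-1}(X_k),r_k)$. By \eqref{res} and Assumption \ref{a3}, $|\hat f_k|\le CS^{1+\ell}$ and $|\hat f_k-\bar f_k|\le CS^\ell|\bar g_k\triangle B_k|$. Integration by parts gives
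\[
A_k''=\int_{I_k}\Big(\int_{t_k}^t(f_{t'}-\hat f_k)\dd t'\Big)^Tg_t\,\dd B(t)+\int_{I_k}Z_t^T(\hat f_k-\bar f_k)\dd t .
\]
The first integrand is adapted and bounded by $C\Delta S^{2+\ell}$. By \eqref{aux}, the second integral has $L^s$ norm at most $C\Delta^2R^{2+\ell}$. The BDG and Minkowski inequalities therefore give
\begin{equation}\label{A3}
\Big\|\max_l\Big|\sum_{k<l}A_k''\Big|\Big\|_s\le C\Delta R^{2+\ell}\le C\epsilon .
\end{equation}

For the terms with $b_k$, note that $|g_t-\bar g_k|\le C(|e_k|+\omega_k+\chi_kS)$ on $I_k$. Thus
\[
\Gamma_l:=\sum_{k<l}\int_{I_k}\|g_t-\bar g_k\|_{2s}^2\dd t\le C\Delta\sum_{k<l}u_k+C(1+M)\epsilon .
\]
The BDG inequality gives
\begin{equation}\label{A4}
\Big\|\sum_{k<l}|b_k|^2\Big\|_s+2\Big\|\max_{l'\le l}\Big|\sum_{k<l'}e_k^Tb_k\Big|\Big\|_s\le C\Gamma_l+C(u_l\Gamma_l)^{1/2}\le\frac14u_l+C\Gamma_l .
\end{equation}

Sum \eqref{energy}, take the maximum of the partial sums up to $l$, and apply \eqref{A1}--\eqref{A4}. We obtain
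\[
u_l\le\frac12u_l+C\Delta\sum_{k\le l}u_k+C(1+M)^2\epsilon .
\]
For small $\Delta$ the term $k=l$ is absorbed on the left. The discrete Gronwall inequality then gives \eqref{goal}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th-main}
Let Assumptions \ref{a1}--\ref{a3} hold, with $\mu\beta<0$. Let $0<p<p^*$ and $p_c=2p^*/(2+\theta)$, and put
\[
\mathcal E_p(\Delta)=\begin{cases}
\Delta^{p/2},&p<p_c,\\
\Delta^{p/2}\log(1/\Delta),&p=p_c,\\
\Delta^{(p^*-p)/\theta},&p>p_c .
\end{cases}
\]
Then for $\Delta<\Delta^*$ and all $(x,i)\in\RR^n\times\Se$,
\[
W_p(\pi,\pi^\Delta)\le C\,\mathcal E_p(\Delta),\qquad
\sup_{k\ge0}\E|Y_{t_k}^{x,i}-X_k^{x,i}|^p\le C_x\,\mathcal E_p(\Delta).
\]
\end{theorem}

\begin{proof}
We pass from finite to infinite time by the usual telescoping argument; see \cite{SS} for a general form. The contraction is applied to the scheme, so that only the tail of the exact solution is needed.

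Let $Y$ be $Y^{x,i}$ or $Y^*$. Given $k$, choose $0=k_0<\dots<k_a=k$ with all gaps equal to $\lceil1/\Delta\rceil$, except that the first may be shorter. Then
\[
Y(t_k)-\Phi^\Delta_{0,k}(Y(0))=\sum_{b=0}^{a-1}\Big[\Phi^\Delta_{k_{b+1},k}\big(Y(t_{k_{b+1}})\big)-\Phi^\Delta_{k_{b+1},k}\big(\Phi^\Delta_{k_b,k_{b+1}}(Y(t_{k_b}))\big)\Big].
\]
By the Markov property, \eqref{ncontr} and \eqref{local}, the term with index $b$ has $p$th moment at most $C\mathrm e^{-\eta(a-b-1)}\E H_\Delta(Y(t_{k_b}))$. Hence
\begin{equation}\label{tele}
\sup_k\E|Y(t_k)-\Phi^\Delta_{0,k}(Y(0))|^p\le C\sup_{t\ge0}\E H_\Delta(Y(t)).
\end{equation}
For $Y=Y^*$, \eqref{ncontr} shows that $\Phi^\Delta_{0,k}(Y^*(0))-X_k^*\to0$ in $L^p$. Joint stationarity then gives
\begin{equation}\label{master}
W_p(\pi,\pi^\Delta)\le\E|Y^*(0)-X_0^*|^p\le C\,\E H_\Delta(Y^*(0)).
\end{equation}

It remains to bound $\E H_\Delta(Y(t))$. For $Y=Y^{x,i}$ the constants below depend on $x$. If $p<p_c$, then $p(1+\theta/2)<p^*$. Since $H_\Delta(y)\le\Delta^{p/2}\jb{y}^{p(1+\theta/2)}$, the moment bounds of Theorem \ref{th-exact} suffice. If $p\ge p_c$, then $p^*<\infty$, and \eqref{tail} gives
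\[
\E H_\Delta(Y(t))\le C\Delta^{p/2}\sum_{l\ge0:\ 2^{l\theta}\le1/\Delta}2^{l(p+p\theta/2-p^*)}+C\sum_{l:\ 2^{l\theta}>1/\Delta}2^{l(p-p^*)} .
\]
The second term is $O(\Delta^{(p^*-p)/\theta})$. The first is $O(\Delta^{p/2}\log(1/\Delta))$ if $p=p_c$, and $O(\Delta^{(p^*-p)/\theta})$ if $p>p_c$.
\end{proof}

\begin{rem}
Inequality \eqref{master} gives more when the tail is lighter than \eqref{tail} guarantees. For $p<p^*$, it yields $W_p(\pi,\pi^\Delta)\le C\Delta^{p/2}$ whenever $\pi$ has a moment of order $p(1+\theta/2)$. For instance, suppose that $x^Tf(x,j)/|x|^2\to-\infty$ as $|x|\to\infty$ for every $j$, as in both examples of \cite{LMYY}. Then $\LL\jb{x}^s\le C-\jb{x}^s$ for every $s>0$, so all moments of $\pi$ are finite. The exponent is then $p/2$ for all $p<p^*$.
\end{rem}

\begin{rem}
In \cite{LMYY} an error bound $C\mathrm e^{CT}\Delta^{p/2}$ on $[0,T]$ is balanced against the mixing rate, with $T$ of order $\log(1/\Delta)$. This always loses a power of $\Delta$, by an amount that depends on a Gronwall constant. In \eqref{tele} the finite-time estimate is used only on intervals of length at most $2$.
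\end{rem}

\section{Examples}\label{s4}

The examples of this section prove the following theorem.

\begin{theorem}\label{th-opt}
Fix $p^*\in(0,\infty)$, $\ell>0$ and $\varepsilon>0$. Each of the following occurs for some equation that satisfies Assumptions \ref{a1}--\ref{a3} and $\mu\beta<0$, with these values of $p^*$ and $\ell$.
\begin{enumerate}
\item[(i)] For every $p<p^*$, $W_p(\pi,\pi^\Delta)\ge c\Delta^{p/2}$ for all small $\Delta$.
\item[(ii)] For every $p<p^*$, $W_p(\pi,\pi^\Delta)\ge c\Delta^{(p^*+\varepsilon-p)/\theta}$. This holds for all small $\Delta$ if $\ell\ge1$, and along a sequence $\Delta\to0$ if $\ell<1$.
\item[(iii)] For every $p>p^*+\varepsilon$, $W_p(\pi,\pi^\Delta)=\infty$ for all small $\Delta$.
\end{enumerate}
Moreover, Assumption \ref{a3} cannot be dropped:
\begin{enumerate}
\item[(iv)] Let $\omega$ be any positive function with $\omega(\Delta)\to0$ as $\Delta\to0$. Some equation satisfying Assumptions \ref{a1}, \ref{a2} and $\mu\beta<0$, with threshold $p^*$, has $W_p(\pi,\pi^\Delta)/\omega(\Delta)\to\infty$ for every $p>0$.
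\end{enumerate}
\end{theorem}

In every example the exact equation preserves a closed set $\Sigma$ containing $0$. By Theorem \ref{th-exact}, $Y^*(0)\in\Sigma$ almost surely. Therefore
\begin{equation}\label{lower}
W_p(\pi,\pi^\Delta)\ge\E\dist(X_0^*,\Sigma)^p .
\end{equation}

\begin{expl}
Take $N=1$, a scalar Brownian motion, and
\[
\dd Y_1=-Y_1\dd t+\dd B,\qquad \dd Y_2=(a-2Y_2)\dd t+2aY_1\dd B,\qquad a=(2+2p^*)^{-1/2}.
\]
The assumptions hold for every $\ell$, with $\alpha_1=-1$ and $h=h_1=4a^2$. The positive zero of $\Lambda(s)=\frac s2(-2+h+sh)$ is $p^*$. By It\^o's formula, $\dd(Y_2-aY_1^2)=-2(Y_2-aY_1^2)\dd t$. So the parabola $\Sigma=\{y_2=ay_1^2\}$ is preserved.

Write $X_k^*=(U_k,V_k)$ and $Z_k=V_k-aU_k^2$. From \eqref{bem}, $\E U_k^2=1/(2+\Delta)$ and
\[
(1+2\Delta)Z_{k+1}=Z_k+a\big(\Delta-(\triangle B_k)^2\big)+a\Delta^2U_{k+1}^2 .
\]
By stationarity,
\[
Z_0=a\sum_{k\ge1}(1+2\Delta)^{-k}\big(\Delta-(\triangle B_{-k})^2\big)+Z',\qquad \E|Z'|\le C\Delta .
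\]
The sum has independent centred terms and variance $\Delta/(2+2\Delta)$. By Lyapunov's central limit theorem, $\Delta^{-1/2}Z_0$ converges in law to $N(0,a^2/2)$. So for a fixed large $K$, the event $\{|Z_0|\ge\Delta^{1/2},\ |U_0|\le K\}$ has probability at least $c$ for all small $\Delta$. On this event $\dist(X_0^*,\Sigma)\ge c\Delta^{1/2}$. Now \eqref{lower} proves (i).
\end{expl}

The remaining examples share one construction, with $N=2$, $n=3$ and $g=0$. Regime 1 carries the solution far from the origin. Regime 2 is stiff there, and the scheme leaves $\Sigma$.

Write $x=(y,z)$ with $y=(u,v)\in\RR^2$. Let $\phi_0(y)$ be either $|y|+u$ or $|y|$. Choose a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,1/2]$ and $\zeta=1$ on $[1,\infty)$. For $\delta\in(0,1/12]$ put
\[
\phi(y)=\delta\zeta(|y|)\phi_0(y),\qquad \psi(y)=y^T\nabla\phi(y)-\phi(y),\qquad \Sigma=\{z=\phi(y)\}.
\]
Then $0\le\phi\le2\delta|y|$, and $\psi=0$ for $|y|\ge1$. The functions $\psi$ and $\nabla\phi$ are bounded and Lipschitz, with constants $O(\delta)$. Let $F:\RR^3\to\RR^3$ be monotone, locally Lipschitz, tangent to $\Sigma$, and zero on $\{|x|\le3\}$. With $y^*=(0,2)$ and $b(y)=\big(y^*,\ (y^*)^T\nabla\phi(y)-\psi(y)\big)$, define
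\begin{equation}\label{ex}
f(x,1)=x+(0,0,\psi(y)),\qquad f(x,2)=-x+b(y)-F(x).
\end{equation}
When $F=0$, the derivative of $z-\phi(y)$ along these two fields is $\pm(z-\phi(y))$. Since $F$ is tangent to $\Sigma$, both regimes preserve $\Sigma$. The point $x^*=(0,2,2\delta)$ is a zero of $f(\cdot,2)$.

Let $q_1=p^*+\varepsilon$, and choose $\delta'\in(0,1/2)$ with $q_1/(1+\delta')>p^*$. Fix $\delta$ so small that $|b|\le3$ and Assumption \ref{a1} holds with $\alpha_1=1+\delta'$ and $\alpha_2=-1+\delta'$. Take $h=h_j=0$ and
\[
Q=\begin{pmatrix}-q_1&q_1\\ q_2&-q_2\end{pmatrix},\qquad q_2=(1-\delta')\Big(\frac{q_1}{1+\delta'}-p^*\Big).
\]
Then $\mu\beta=2\alpha_1\alpha_2p^*/(q_1+q_2)<0$ and $\det Q_s=\alpha_1\alpha_2s(s-p^*)$. So the threshold of Lemma \ref{le-spec} is the prescribed $p^*$.

Put $\sigma=\delta\wedge10^{-3}$. Let $R\ge24$, and consider
\begin{equation}\label{start}
\lambda\in[R,2R],\qquad |x_0-\lambda x^*|\le\sigma\lambda .
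\end{equation}
Let $x_l=(y_l,z_l)$ be the iterates of $x_0$ under the scheme in regime 2:
\begin{equation}\label{iter}
(1+\Delta)x_{l+1}+\Delta F(x_{l+1})=x_l+\Delta b(y_{l+1}).
\end{equation}
Since $x^TF(x)\ge0$, we have $(1+\Delta)|x_{l+1}|\le|x_l|+3\Delta$. Hence $|x_l|\le3\lambda$ for all $l$. Suppose that the third component of $F$ satisfies
\begin{equation}\label{E1}
|F_3(x)|\le4R\quad\text{for }|x|\le6R .
\end{equation}
Then $|z_{l+1}-z_l|\le8\lambda\Delta$. As $z_0\ge\delta\lambda$, it follows that
\begin{equation}\label{zl}
z_l\ge\delta\lambda/2\quad\text{for }t_l\le\delta/16 .
\end{equation}
We call $(\Delta,R)$ an \emph{escape pair} if \eqref{E1} holds and, for all data \eqref{start},
\begin{equation}\label{E2}
|y_l|\le\lambda/12\quad\text{for }\delta/32\le t_l\le\delta/16 .
\end{equation}

\begin{lemma}\label{le-esc}
For each $p>0$ there is $c>0$ such that $W_p(\pi,\pi^\Delta)\ge cR^{p-q_1}$ for every escape pair with $\Delta$ small. The bound on $\Delta$ does not depend on $R$ or $p$.
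\end{lemma}

\begin{proof}
Let $O=\{|x-x^*|\le\sigma\}$. By the moment bound of Theorem \ref{th-num}, $\pi^\Delta(\{|x|\le R_1\}\times\{2\})\ge\mu_2/2$ for a fixed $R_1$. The map $G_2^{-1}$ fixes $x^*$ and has Lipschitz constant at most $(1+\Delta/2)^{-1}$. So a stay of fixed duration in regime 2 maps $\{|x|\le R_1\}$ into $O$. By invariance, $\pi^\Delta(O\times\{2\})\ge c$ for all small $\Delta$.

For $k,l\ge1$, let $E_{k,l}$ be the event
\begin{gather*}
(X^*_{-l-k-1},r_{-l-k-1})\in O\times\{2\},\\
r_{-l-k}=\dots=r_{-l-1}=1,\qquad r_{-l}=\dots=r_{-1}=2 .
\end{gather*}
These events are disjoint. The off-diagonal entries of $\mathrm e^{\Delta Q}$ are at least $c\Delta$, and its $j$th diagonal entry is at least $\mathrm e^{-q_j\Delta}$. Thus
\[
\PP(E_{k,l})\ge c\Delta^2\mathrm e^{-q_1t_k-q_2t_l}.
\]
Keep only those $k,l$ with $\lambda:=(1-\Delta)^{-k}\in[R,2R]$ and $t_l\in[\delta/32,\delta/16]$. There are at least $c\Delta^{-2}$ such pairs, and $\mathrm e^{t_k}\le2R$ for each. The union of the corresponding events therefore has probability at least $cR^{-q_1}$.

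On $E_{k,l}$ we have $X^*_{-l-k}\in O$. Since $f(x,1)=x$ for $|y|\ge1$, the point $X^*_{-l}=\lambda X^*_{-l-k}$ satisfies \eqref{start}. By \eqref{zl} and \eqref{E2}, the function $z-2\delta|y|$ is at least $\delta R/3$ at $X_0^*$. This function is $2$-Lipschitz and nonpositive on $\Sigma$. Hence $\dist(X_0^*,\Sigma)\ge\delta R/6$, and \eqref{lower} completes the proof.
\end{proof}

\begin{expl}\label{ex-A}
Take $\phi_0=|y|+u$, and put $w(y)=|y|-u$. Let $\Psi$ be nondecreasing and locally Lipschitz on $[0,\infty)$, with $\Psi=0$ on $[0,6]$. Define
\[
F(x)=\big(\Psi(w(y))\nabla w(y),\ 0\big).
\]
This field vanishes for $|y|\le3$. It is the gradient of a convex function, so it is monotone. It is tangent to $\Sigma$ because $\nabla w^T\nabla\phi_0=0$. Condition \eqref{E1} is trivial. We claim that, with $\kappa=10^{-7}$ and $R\ge24$,
\begin{equation}\label{stiff}
\Delta\Psi(\kappa R)\ge48R/\kappa\quad\Longrightarrow\quad(\Delta,R)\text{ is an escape pair}.
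\end{equation}
Write $w_l=w(y_l)$. Multiply the $y$-component of \eqref{iter} by $y_{l+1}$, and use $y^T\nabla w=w$:
\begin{equation}\label{yy}
(1+\Delta)|y_{l+1}|^2+\Delta\Psi(w_{l+1})w_{l+1}=(y_l+\Delta y^*)^Ty_{l+1}.
\end{equation}
For $l=0$ the right side is at most $12\lambda^2\le48R^2$. The hypothesis in \eqref{stiff} then forces $w_1\le\kappa R$. Hence $v_1^2=w_1(|y_1|+u_1)\le6\kappa\lambda^2$. Since $|u_0|\le\sigma\lambda$, \eqref{yy} now gives
\[
|y_1|^2\le|u_0||u_1|+4\lambda|v_1|\le\big(3\sigma+4\sqrt{6\kappa}\big)\lambda^2\le(\lambda/12)^2 .
\]
Also, \eqref{yy} implies $|y_{l+1}|\le\max\{|y_l|,2\}$. This proves \eqref{E2}, and so \eqref{stiff}.

First take $\Psi(w)=(w-6)_+^{1+\ell}$. Since $|\nabla w|\le2$ and $|\nabla^2w|\le1/|y|$, Assumption \ref{a3} holds. By \eqref{stiff}, $(\Delta,R)$ is an escape pair for every $R\ge C_1\Delta^{-1/\ell}$, with a suitable constant $C_1$. Lemma \ref{le-esc} with $R=C_1\Delta^{-1/\ell}$ gives
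\[
W_p(\pi,\pi^\Delta)\ge c\Delta^{(p^*+\varepsilon-p)/\ell}.
\]
This is (ii) for $\ell\ge1$. Letting $R\to\infty$ with $\Delta$ fixed gives (iii), for every $\ell>0$.

For (iv), we may enlarge $\omega$ so that it is continuous and strictly increasing near $0$. Then $R(\Delta)=\omega(\Delta)^{-1/(2q_1)}$ is a homeomorphism from some $(0,\Delta_1]$ onto a half-line contained in $[7/\kappa,\infty)$. So we can choose $\Psi$ growing fast enough that $\Psi(\kappa R(\Delta))\ge48R(\Delta)/(\kappa\Delta)$ for all $\Delta\le\Delta_1$. Lemma \ref{le-esc} gives
\[
W_p(\pi,\pi^\Delta)\ge cR(\Delta)^{-q_1}=c\,\omega(\Delta)^{1/2},
\]
which proves (iv).
\end{expl}

For $\ell<1$ the obstruction is different. It comes from the numerical damping of a fast rotation.

\begin{expl}
Let $\ell<1$ and $\phi_0=|y|$. With $J(u,v,z)=(-v,u,0)$ and $\rho_i=4^{3^i}$, define
\[
\Theta(x)=\big((|x|-1)_+\wedge2\big)\frac{x}{|x|}+\frac16\big((|x|-2)_+\wedge1\big)Jx,\qquad
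F(x)=\sum_{i\ge0}\rho_i^{1+\ell}\,\Theta(x/\rho_i).
\]
The map $\Theta$ is globally Lipschitz and vanishes on the unit ball. The Jacobian of its first term is positive semidefinite, with eigenvalues at least $1/2$ on $\{2<|x|<3\}$. The symmetric part of the Jacobian of its second term vanishes outside this shell, and has operator norm at most $1/2$ inside it. Hence $\Theta$ and $F$ are monotone.

On $\{|x|\le a\}$, the Lipschitz constant of $F$ is at most $C\sum_{\rho_i<a}\rho_i^\ell\le Ca^\ell$. So Assumption \ref{a3} holds. The field $F$ vanishes for $|x|\le4$. Outside this ball $\Sigma$ is the cone $z=\delta|y|$, to which $x$ and $Jx$ are tangent.

Let $R=\rho_k^{1+\ell}$ with $k$ large. Then $6R\le\rho_{k+1}$, so only the terms $i\le k$ contribute on $\{|x|\le6R\}$. Put
\[
K=2\sum_{i\le k}\rho_i^{1+\ell}\le4R,\qquad A=\frac16\sum_{i\le k}\rho_i^\ell .
\]
Thus \eqref{E1} holds, and $cR^{\theta/2}\le A\le CR^{\theta/2}$. For $3\rho_k\le|x|\le6R$,
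\[
F(x)=Kx/|x|+AJx .
\]
For large $k$ we have $\delta R/2\ge3\rho_k$. By \eqref{zl}, the iterates stay in this region while $t_l\le\delta/16$. The $y$-component of \eqref{iter} then gives
\[
(1+\Delta^2A^2)^{1/2}|y_{l+1}|\le|y_l|+8\lambda\Delta .
\]
Fix $L$ with $3\mathrm e^{-L\delta/128}\le1/24$, and take $\Delta=L/A^2$. For large $k$ we have $\Delta^2A^2=L\Delta\le1$. Therefore, for $\delta/32\le t_l\le\delta/16$,
\[
|y_l|\le3\lambda\mathrm e^{-Lt_l/4}+8\lambda t_l\le\lambda/24+\delta\lambda/2\le\lambda/12 .
\]
So $(\Delta,R)$ is an escape pair. Here $R$ is comparable to $\Delta^{-1/\theta}$, and $\Delta\to0$ as $k\to\infty$. Lemma \ref{le-esc} gives (ii) for $\ell<1$. This completes the proof of Theorem \ref{th-opt}.
\end{expl}

\begin{rem}
Since $\varepsilon$ is arbitrary, no exponent larger than \eqref{gamma} is valid under the hypotheses of Theorem \ref{th-main}, and no bound is valid for $p>p^*$. We do not know whether the logarithm at $p=p_c$ is needed. The examples have degenerate noise, so they do not exclude faster rates under ellipticity. Arbitrarily slow strong convergence in finite time is known for SDEs without a one-sided Lipschitz condition \cite{JMY}. In Example \ref{ex-A} that condition holds, and the slow convergence comes from switching into a stiff regime.
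\end{rem}

\end{document}
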